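\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large Optimal approximation algorithm for simultaneous submodular maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous submodular maximization asks, for $k$ nonnegative submodular functions on a common ground set of $n$ elements, for one set on which all $k$ functions are large. For constant $k$, approximation algorithms were known when the functions are monotone \cite{CVZ10}, and when they are cut functions or other explicit constraint satisfaction problems \cite{BKS15}. To our knowledge, no positive factor was known for two arbitrary non-monotone functions.

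We give a $(1/2-\eps)$-approximation which runs in time $2^{O(k\log k)}\cdot\poly(n)$ for fixed $\eps$. The factor $1/2$ is the best possible even for $k=1$, so this determines the approximability of the problem for every constant $k$. Under a matroid constraint we obtain a factor of $4/9-\eps$ for every constant $k$. The main new step fixes a few elements and then replaces each objective by a submodular minorant with small marginal values, without any loss at the optimal solution.
\end{abstract}

\section{Introduction}

This paper determines how well several submodular functions can be maximized by a single set. A function $f:2^V\to\R$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq V$. Our input consists of nonnegative submodular functions $f_1,\dots,f_k$ on a set $V$ of size $n$, accessed through value oracles. They need not be monotone. Examples include cuts in graphs, digraphs and hypergraphs, the mutual information between a set of variables and its complement, and nonnegative objectives that trade coverage against redundancy.

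There are two standard ways to measure a solution.
\begin{itemize}
\item {\bf $\alpha$-minimum approximation:} Find a set $S$ with $\min_i f_i(S)\ge\alpha\cdot\max_T\min_i f_i(T)$.
\item {\bf $\alpha$-Pareto approximation:} We also receive targets $c_1,\dots,c_k$, with the promise that some set $S^\star$ has $f_i(S^\star)\ge c_i$ for all $i$. Find a set $S$ with $f_i(S)\ge\alpha c_i$ for all $i$.
\end{itemize}
The second notion is the stronger one, since we can search over a common target $c_1=\dots=c_k$.

The case $k=1$ is completely understood. The double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz \cite{BFNS15} achieves a factor of $1/2$, and Feige, Mirrokni and Vondr\'ak \cite{FMV11} proved that any larger constant requires exponentially many queries.

For constant $k>1$, results were known for two classes of functions. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10} gave a $(1-1/e-\eps)$-Pareto approximation for \emph{monotone} functions under a matroid constraint. Bhangale, Kopparty and Sachdeva \cite{BKS15} gave a $(1/2-\eps)$-Pareto approximation for explicitly given cut and directed cut functions, as part of their work on simultaneous constraint satisfaction problems (CSPs). The first result depends on monotonicity, and the second on having a list of constraints of bounded width. We are not aware of any positive factor for general non-monotone functions, even when $k=2$.

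We show that the full factor of $1/2$ can be had for all $k$ functions at once.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, given $k$ nonnegative submodular functions, targets, and $\eps\in(0,1/2)$, computes a $(1/2-\eps)$-Pareto approximation with probability at least $0.9$. Its running time is
\[
\exp\left(O\left(k\log(2k)\cdot\eps^{-2}\log(1/\eps)\right)\right)\cdot\poly(n).
\]
\end{theorem}

For fixed $\eps$, the running time is polynomial up to $k=O(\log n/\log\log n)$. Our second result covers the case where both $S^\star$ and the output must be independent in a given matroid.

\begin{theorem}\label{thm:matroid}
Under a matroid constraint, a $(4/9-\eps)$-Pareto approximation for $k$ nonnegative submodular functions can be computed with probability at least $0.9$ in time $n^{O(k^2/\eps^4)}$.
\end{theorem}

This includes cardinality constraints. It also includes max-min allocation of items, some of which may be discarded, among a constant number of agents with non-monotone submodular valuations.

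\begin{remark}
By \cite{FMV11}, the factor in Theorem~\ref{thm:main} is optimal for every $k$. A superpolynomial dependence on $k$ is also necessary, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The number of true literals in a clause is a nonnegative submodular function of the set of true variables. Hence any positive factor decides the satisfiability of a formula with $k$ clauses (compare \cite{BKS15}).
\end{remark}

\begin{remark}
We do not claim that $4/9$ is optimal. The point of Theorem~\ref{thm:matroid} is that the factor does not depend on $k$. For comparison, for a single non-monotone function under a matroid constraint, \cite{BF24} achieves $0.401$ and \cite{OV11} rules out $0.478$.
\end{remark}

\subsection{Overview of the algorithm}

Scale the functions so that every target is $1$. Running double greedy on weighted sums $\sum_i\lambda_if_i$ leads to a \emph{distribution} over sets that is good for each $f_i$ in expectation. Such a distribution may be supported on sets that each give some function the value zero. To get one good set, we follow the general plan of \cite{CVZ10,BKS15,BKKST18}: fix a few elements, round the others so that every objective is concentrated, and take a union bound.

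The obstacle is concentration, which requires that no single element can change a function by much. For monotone functions one guesses the elements of $S^\star$ with large marginal values, and stops working on $f_i$ once its target has been met. Without monotonicity a target is never safely met, because one more element may destroy any amount of value. Negative marginal values also need to be controlled. There may be many of them, and they may be far larger than the target.

Instead of searching for the elements responsible, we change the objectives. We replace $f$ by
\[
g(X)=\min_Z\ \big\{f(Z)+\gamma|X\sd Z|\big\}.
\]
This function is nonnegative and submodular, and it can be evaluated by submodular minimization. It is at most $f$, so any set that is good for $g$ is good for $f$. All of its marginal values lie in $[-\gamma,\gamma]$. The danger is that $g(S^\star)$ may be much smaller than $f(S^\star)$. We prove that there is a set $J$ of at most $2/\gamma$ elements such that, if the elements of $J$ are first fixed according to $S^\star$, then the minorant still meets the target at $S^\star$. The bound on $|J|$ does not depend on how large the values of $f$ are.

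Enumerating the sets $J$ would cost a power of $n$ that grows with $k$. In the unconstrained case we avoid this by fixing a random $2\eps$ fraction of all elements to random values. With a probability that does not depend on $n$, this handles the sets $J$ of all $k$ functions correctly. It also fixes many other elements incorrectly, but concentration of the minorants shows that these mistakes cost only $O(\eps)$.

We are left with $k$ functions with small marginal values, and we need one product distribution that is good for all of them. We find it by a cutting plane method, described next. Sampling from it completes the unconstrained algorithm. For matroids we use swap rounding \cite{CVZ10} instead. The tail bound of \cite{CVZ10} is for monotone functions, so we prove a variance bound that does not need monotonicity.

\subsection{Note about the rounding maps}

Double greedy chooses the probability of each element from the marginal values of the function being maximized, and different functions ask for different probabilities. We use maps that do not look at the function. Given a guess $x\in[0,1]^V$ for the indicator vector of $S^\star$, we take element $e$ with probability $\varphi(x_e)$, where
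\[
\varphi(t)=\frac14+\frac t2\qquad\text{or, for matroids,}\qquad\varphi(t)=\frac{t}{1+t}.
\]
The first map is Trevisan's rounding \cite{Tre98} for the linear program of {\sc Max-2-And}. A function given by an oracle comes with no such linear program, but we show that its constraints can be generated as needed. Whenever $\varphi(x)$ is bad for some objective, that objective yields a hyperplane separating $x$ from $S^\star$. All the objectives share the same $S^\star$, so all these hyperplanes can be fed to one run of the ellipsoid method.

The proof of this separation property adapts the telescoping analysis of \cite{BFNS15}. Reductions from submodular maximization to linear problems have been used before in online learning \cite{RW18,PA24}.

\subsection{Other related work}

The notion of Pareto approximation goes back to \cite{PY00}. Maximizing the minimum of monotone submodular functions is also called robust submodular maximization. Krause et al.\ \cite{KMGG08} gave bicriteria algorithms for it, and Udwani \cite{Udw18} handled a growing number of objectives under a cardinality constraint. Guarantees for distributions over solutions follow from the general reduction of \cite{CLSS17}.

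For cuts in undirected graphs, \cite{BKKST18} improved the simultaneous factor to $0.8780$ using semidefinite programming. The algorithm of \cite{BKS15} for general CSPs runs in polynomial time for $k$ up to about $(\log n)^{1/4}$. Both papers analyze a randomly perturbed optimal solution, as we do in Lemma~\ref{lem:random}.

The formula for $g$ is the classical Lipschitz envelope of McShane \cite{McS34}, and the fact that partial minimization preserves submodularity is due to Topkis \cite{Top78}. Submodular functions with bounded range have been decomposed into Lipschitz pieces \cite{GHRU13} and approximated by juntas \cite{FV16}. Here the range is unbounded, and we need a lower bound that holds at every set and loses nothing at one unknown set.

\section{Preliminaries}

\subsection{Simultaneous submodular maximization}

We discard objectives with target $0$ and scale the others so that $c_i=1$. Thus $f_i(S^\star)\ge1$ for all $i\in[k]$. Oracle values and targets are rational, and running times hide a polynomial factor in their bit length. We assume that $\eps$ is rational.

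Write $\partial_ef(X)=f(X\cup\{e\})-f(X\setminus\{e\})$. We call $f$ \emph{$\gamma$-Lipschitz} if $|\partial_ef(X)|\le\gamma$ for all $e$ and $X$. For a real number $a$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

A matroid $\M$ is given by an independence oracle. Its polytope $P(\M)$ is the convex hull of the indicator vectors $\one_S$ of its independent sets, and it is down-closed in $[0,1]^V$. The unconstrained problem corresponds to the free matroid, in which every set is independent.

\begin{fact}[\cite{GLS88,Cun84}]\label{fact:alg}
Each of the following can be done in polynomial time: minimizing a submodular function; separating over $P(\M)$; and writing a rational point of $P(\M)$ as a convex combination of at most $n+1$ independent sets.
\end{fact}

\begin{fact}[\cite{Bru69}]\label{fact:exchange}
If $B,B'$ are bases of a matroid and $e\in B\setminus B'$, then there is $e'\in B'\setminus B$ such that both $B-e+e'$ and $B'-e'+e$ are bases.
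\end{fact}

\subsection{Multilinear extension}

For $x\in[0,1]^V$, let $R(x)$ contain each element $e$ independently with probability $x_e$. The multilinear extension of $f$ is $F(x)=\E[f(R(x))]$. We always denote it by the corresponding capital letter. Inequalities between vectors are coordinatewise.

\begin{fact}[\cite{CCPV11}]\label{fact:multi}
Let $f$ be submodular. The derivative $\partial_eF(x)=\E[\partial_ef(R(x))]$ does not depend on $x_e$ and is non-increasing in the other coordinates. The function $F$ is concave along every direction $d\ge0$ and convex along every direction $\one_e-\one_{e'}$.
\end{fact}

The next lemma collects standard consequences. Its proof is in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
Let $f$ be nonnegative and submodular, let $x,z\in[0,1]^V$, and let $t,\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] $F(tx)\ge tF(x)$.
\item[(b)] If $z\le x\le(1-\eps)\one_V$, then $F(x)\ge\eps F(z)$.
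\item[(c)] $\sum_ex_e(\partial_eF(x))^+\le F(x)$ and $\sum_e(1-x_e)(\partial_eF(x))^-\le F(x)$.
\item[(d)] If $S'$ is obtained from $S$ by flipping the membership of each element of $V$ independently with probability $\eps$, then $\E[f(S')]\ge(1-\eps)^2f(S)$.
\end{enumerate}
\end{lemma}

\begin{fact}[\cite{Von10}]\label{fact:conc}
If $g$ is nonnegative, submodular and $\gamma$-Lipschitz, then for all $x\in[0,1]^V$ and $\eps>0$,
\[
\Pr\big[g(R(x))\le(1-\eps)G(x)\big]\le\exp\left(-\frac{\eps^2G(x)}{4\gamma}\right).
\]
\end{fact}

\section{Algorithm for simultaneous submodular maximization}

This section proves Theorem~\ref{thm:main}. Several lemmas are stated in the generality needed for matroids in Section~\ref{sec:matroid}.

\subsection{Notation}

A partial solution is a pair of disjoint sets $A,U\subseteq V$. The elements of $A$ have been taken, those of $U$ are undecided, and all others have been discarded. Fix a parameter $\gamma\in(0,1]$.

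\begin{definition}[Minorant]
The minorant of $f$ with respect to $(A,U)$ is the function on subsets $X\subseteq U$ given by
\[
f^{A,U}(X)=\min_{Z\subseteq U}\ \big\{f(A\cup Z)+\gamma|X\sd Z|\big\}.
\]
\end{definition}

We use two rounding maps, each with an associated factor:
\[
\varphi_1(t)=\frac14+\frac t2,\quad\alpha_1=\frac12,\qquad\qquad
\varphi_2(t)=\frac t{1+t},\quad\alpha_2=\frac49.
\]
They are applied to vectors coordinatewise.

\subsection{Algorithm}

The algorithm is shown in Figure~\ref{fig:main}. It calls a procedure {\sc Fractional}, which is constructed in Section~\ref{sec:fractional}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Input:} Oracles for $f_1,\dots,f_k$, with all targets equal to $1$, and $\eps\in(0,1/10]$.\\
{\bf Output:} A subset of $V$.\\
{\bf Parameters:} $\gamma=\eps^2/(16\lceil\ln(10k)\rceil)$ and $T=\lceil4\eps^{-2k/\gamma}\rceil$.

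\medskip
Run $T$ independent trials of the following steps. Return the candidate $S$ that maximizes $\min_if_i(S)$.

\medskip
{\bf Pre-processing:}
\begin{enumerate}
\item Independently for each $e\in V$, put $e$ in $A$ with probability $\eps$, discard it with probability $\eps$, and otherwise put it in $U$.
\item Let $g_i=f_i^{A,U}$ for each $i\in[k]$.
\end{enumerate}
{\bf Main algorithm:}
\begin{enumerate}
\setcounter{enumi}{2}
\item Run {\sc Fractional} on $g_1,\dots,g_k$ and the free matroid on $U$, with the map $\varphi_1$ and $\beta=1-3\eps$. Let $x$ be its output.
\item Sample $X=R(\varphi_1(x))\subseteq U$. The candidate is $S=A\cup X$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm {\sc Sim-Submodular}}
\label{fig:main}
\end{figure}

\subsection{Analysis of the Algorithm}

We first show that the pre-processing has a reasonable chance of preserving a good solution. We then construct {\sc Fractional}, and finally analyze the rounding.

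\subsubsection{Pre-processing: Lipschitz minorants}

\begin{lemma}\label{lem:minorant}
Let $f$ be nonnegative and submodular, and let $g=f^{A,U}$. Then $g$ is nonnegative, submodular and $\gamma$-Lipschitz, and $g(X)\le f(A\cup X)$ for all $X\subseteq U$. Each value of $g$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Nonnegativity is clear, and the choice $Z=X$ gives the upper bound. A minimum of $\gamma$-Lipschitz functions of $X$ is $\gamma$-Lipschitz. For fixed $X$, the expression being minimized is submodular in $Z$, so Fact~\ref{fact:alg} gives the evaluation algorithm.

For submodularity, let $Z$ and $Z'$ attain the minimum for $X$ and $X'$. Checking one element at a time shows that
\[
|X\sd Z|+|X'\sd Z'|\ \ge\ |(X\cup X')\sd(Z\cup Z')|+|(X\cap X')\sd(Z\cap Z')|.
\]
Multiply this by $\gamma$ and add the submodular inequality for $f$ at $A\cup Z$ and $A\cup Z'$. The result is $g(X)+g(X')\ge g(X\cup X')+g(X\cap X')$.
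\end{proof}

The following lemma is the heart of the pre-processing. Once a few elements are fixed, the value of $f$ can only fall slowly as we move away from a given set.

\begin{lemma}\label{lem:anchor}
Let $f$ be nonnegative and submodular, and let $f(S)\ge1$. There is a set $J\subseteq V$ with $|J|\le2/\gamma$ such that every $Z\subseteq V$ with $Z\cap J=S\cap J$ satisfies
\[
f(Z)\ge1-\gamma|Z\sd S|.
\]
\end{lemma}

\begin{proof}
Dividing $f$ by $f(S)$ does not increase it, so we may assume that $f(S)=1$. Let $Z^-$ minimize $f(Z)+\gamma|S\setminus Z|$ over all $Z\subseteq S$. Let $Z^+$ minimize $f(Z)+\gamma|Z\setminus S|$ over all $Z\supseteq S$. Comparing with $Z=S$ and using $f\ge0$, we get
\[
\gamma|S\setminus Z^-|\le1\qquad\text{and}\qquad\gamma|Z^+\setminus S|\le1.
\]
Hence $J=Z^+\setminus Z^-$ has at most $2/\gamma$ elements.

Suppose that $Z$ agrees with $S$ on $J$. Then $D^-=S\setminus Z$ is contained in $Z^-$, and $D^+=Z\setminus S$ is disjoint from $Z^+$. In each line below, the first inequality is submodularity and the second is the minimality of $Z^-$ or $Z^+$:
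\begin{align*}
f(S\setminus D^-)-f(S)&\ge f(Z^-\setminus D^-)-f(Z^-)\ge-\gamma|D^-|,\\
f(S\cup D^+)-f(S)&\ge f(Z^+\cup D^+)-f(Z^+)\ge-\gamma|D^+|.
\end{align*}
Since $S\setminus D^-=Z\cap S$ and $S\cup D^+=Z\cup S$, one more use of submodularity gives
\[
f(Z)\ge f(Z\cap S)+f(Z\cup S)-f(S)\ge1-\gamma|D^-|-\gamma|D^+|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:anchor}
There is a set $J^\star$ with $|J^\star|\le2k/\gamma$ and the following property. If $A=S^\star\cap J^\star$ and $S^\star\setminus J^\star\subseteq U\subseteq V\setminus J^\star$, then
\[
f_i^{A,U}(S^\star\setminus J^\star)\ge1\qquad\text{for all }i\in[k].
\]
\end{corollary}

\begin{proof}
Let $J^\star$ be the union of the $k$ sets given by Lemma~\ref{lem:anchor} for $S=S^\star$. For every $Z\subseteq U$, the set $A\cup Z$ agrees with $S^\star$ on $J^\star$, and $(A\cup Z)\sd S^\star=Z\sd(S^\star\setminus J^\star)$. So each term in the minimum defining $f_i^{A,U}(S^\star\setminus J^\star)$ is at least $1$.
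\end{proof}

\subsubsection{Pre-processing: Fixing elements at random}

Call a trial of Figure~\ref{fig:main} \emph{lucky} if Step 1 puts every element of $J^\star\cap S^\star$ in $A$ and discards every element of $J^\star\setminus S^\star$. This happens with probability $\eps^{|J^\star|}\ge\eps^{2k/\gamma}$.

\begin{lemma}\label{lem:random}
Conditioned on the trial being lucky, with probability at least $0.9$ we have $g_i(S^\star\cap U)\ge1-3\eps$ for all $i\in[k]$.
\end{lemma}

\begin{proof}
Let $h_i$ be the minorant of $f_i$ with respect to $(S^\star\cap J^\star,\,V\setminus J^\star)$. It does not depend on the random choices, and $h_i(S^\star\setminus J^\star)\ge1$ by Corollary~\ref{cor:anchor}. Define
\[
S'=(A\setminus J^\star)\cup(S^\star\cap U).
\]
An element of $S^\star\setminus J^\star$ is missing from $S'$ exactly when it is discarded. Any other element of $V\setminus J^\star$ is in $S'$ exactly when it is put in $A$. So $S'$ is obtained from $S^\star\setminus J^\star$ by flipping each element of $V\setminus J^\star$ independently with probability $\eps$, and conditioning on a lucky trial does not affect these flips.

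By Lemma~\ref{lem:basic}(d), $\E[h_i(S')]\ge(1-\eps)^2\ge1/2$. Lemma~\ref{lem:minorant} and Fact~\ref{fact:conc} then give
\[
\Pr\big[h_i(S')<(1-\eps)^3\big]\le\exp\left(-\frac{\eps^2}{8\gamma}\right)\le\frac1{10k}.
\]

It remains to check that $g_i(S^\star\cap U)\ge h_i(S')$ in a lucky trial. Given $Z\subseteq U$, put $Z'=(A\setminus J^\star)\cup Z$, which is a subset of $V\setminus J^\star$. Then $A\cup Z=(S^\star\cap J^\star)\cup Z'$ and $(S^\star\cap U)\sd Z=S'\sd Z'$. Thus every term in the minimum defining $g_i(S^\star\cap U)$ also occurs in the minimum defining $h_i(S')$. A union bound over $i$ finishes the proof.
\end{proof}

\subsubsection{A linear certificate}

Let $g$ be a nonnegative submodular function on $U$, let $x\in[0,1]^U$, and let $y=\varphi(x)$, where $\varphi$ is one of our two maps. Number the elements $1,\dots,m$ so that
\[
v_j=x_j(1-x_j)
\]
is non-decreasing in $j$. For $0\le j\le m$, let $a^j$ and $b^j$ be the vectors that agree with $y$ on the first $j$ coordinates, with the remaining coordinates equal to $0$ in $a^j$ and equal to $1$ in $b^j$. Define
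\begin{equation}\label{eq:w}
p_j=\partial_jG(a^{j-1}),\qquad q_j=-\partial_jG(b^{j-1}),\qquad w_j=(1-y_j)p_j-y_jq_j.
\end{equation}
If $g$ is $1$-Lipschitz, then all these numbers lie in $[-1,1]$.

\begin{lemma}\label{lem:cert}
Let $(\varphi,\alpha)$ be $(\varphi_1,\alpha_1)$ or $(\varphi_2,\alpha_2)$. For every $S\subseteq U$,
\[
g(S)\le\frac1\alpha\,G(\varphi(x))+\ip{w}{\one_S-x}.
\]
\end{lemma}

\begin{proof}
Put $s=\one_S$, and let $o^j$ agree with $y$ on the first $j$ coordinates and with $s$ on the rest. Since $a^{j-1}\le o^{j-1}\le b^{j-1}$, Fact~\ref{fact:multi} gives
\[
-q_j\le\partial_jG(o^{j-1})\le p_j.
\]
In particular, $p_j+q_j\ge0$. Considering the cases $s_j=1$ and $s_j=0$, we obtain
\begin{align*}
G(o^{j-1})-G(o^j)&=(s_j-y_j)\,\partial_jG(o^{j-1})\\
&\le s_j(1-y_j)p_j+(1-s_j)y_jq_j\\
&=L_j+(s_j-x_j)w_j,
\end{align*}
where $L_j=x_j(1-y_j)p_j+(1-x_j)y_jq_j$. Summing over $j$ yields
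\begin{equation}\label{eq:sum}
g(S)\le G(y)+\sum_jL_j+\ip{w}{\one_S-x}.
\end{equation}

We bound $\sum_jL_j$ in terms of the increments
\[
\Delta^a_j=G(a^j)-G(a^{j-1})=y_jp_j,\qquad\Delta^b_j=G(b^j)-G(b^{j-1})=(1-y_j)q_j.
\]
Because $a^m=b^m=y$ and $G\ge0$, each of $\sum_j\Delta^a_j$ and $\sum_j\Delta^b_j$ is at most $G(y)$.

\begin{itemize}
\item Case 1: $y_j=1/4+x_j/2$. Here
\[
\frac{y_j}2-x_j(1-y_j)=\frac{1-y_j}2-(1-x_j)y_j=\frac12\left(x_j-\frac12\right)^2.
\]
Therefore
\[
L_j=\frac{\Delta^a_j+\Delta^b_j}2-\frac12\left(x_j-\frac12\right)^2(p_j+q_j)\le\frac{\Delta^a_j+\Delta^b_j}2,
\]
and so $\sum_jL_j\le G(y)$.

\item Case 2: $y_j=x_j/(1+x_j)$. Here $x_j(1-y_j)=y_j$ and $(1-x_j)y_j=v_j(1-y_j)$, so $L_j=\Delta^a_j+v_j\Delta^b_j$. Summation by parts gives
\[
\sum_jv_j\Delta^b_j=v_mG(y)-v_1G(b^0)-\sum_{j<m}(v_{j+1}-v_j)G(b^j)\le\frac14G(y),
\]
because $0\le v_1\le\dots\le v_m\le1/4$ and $G\ge0$. Hence $\sum_jL_j\le\frac54G(y)$.
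\end{itemize}
In both cases $G(y)+\sum_jL_j\le G(y)/\alpha$, and the lemma follows from \eqref{eq:sum}.
\end{proof}

\subsubsection{Obtaining a common fractional solution}\label{sec:fractional}

\begin{lemma}\label{lem:fractional}
Let $(\varphi,\alpha)$ be one of the two pairs above, and let $\beta,\eps\in(0,1]$. Let $\M$ be a matroid on $U$ without loops, and let $g_1,\dots,g_k$ be nonnegative, submodular and $1$-Lipschitz. There is a procedure {\sc Fractional} which runs in time $\poly(|U|,k,1/\eps)$ and outputs a point $x\in P(\M)$ with the following guarantee. If some independent set $S$ has $g_i(S)\ge\beta$ for all $i$, then with probability at least $0.9$,
\[
G_i(\varphi(x))\ge\alpha\beta-\eps\qquad\text{for all }i\in[k].
\]
\end{lemma}

\begin{proof}
Let $m=|U|$. There is nothing to do if $m=0$, so assume $m\ge1$. We run the central-cut ellipsoid method \cite[Section 3.2]{GLS88}, starting from a ball that contains $[0,1]^U$. A center $x$ is processed as follows.
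\begin{enumerate}
\item If $x\notin P(\M)$, cut with a separating hyperplane from Fact~\ref{fact:alg}.
\item Otherwise, estimate each $G_i(\varphi(x))$ to within $\eps/4$. If all the estimates are at least $\alpha\beta-3\eps/4$, output $x$.
\item Otherwise, choose an $i$ whose estimate is too small. Let $w$ be the vector \eqref{eq:w} for $g_i$ and $x$, and compute $\hat w$ with $\|\hat w-w\|_\infty\le\eps/(4m)$. Keep the halfspace $\{z:\ip{\hat w}{z-x}\ge0\}$.
\end{enumerate}
We stop and output $0$ if $\hat w=0$, or if $Cm^2\log(2m/\eps)$ iterations have passed, where $C$ is a large constant.

The values of $g_i$ lie in an interval of length $m$, and its marginal values lie in $[-1,1]$. By Hoeffding's inequality, polynomially many samples make all the estimates of the whole run accurate with probability at least $0.9$. Assume that they are accurate. Then any point output in Step 2 has the required property, and we must show that such a point is found.

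Let $\eta=\eps/(4m)$ and $K=(1-\eta)\one_S+\eta P(\M)$, which is a subset of $P(\M)$. As $\M$ has no loops, $P(\M)$ contains $0$ and all the unit vectors. So $K$ has volume at least $\eta^m/m!$.

We claim that no point of $K$ is ever cut off. This is clear in Step 1. In Step 3 we have $G_i(\varphi(x))<\alpha\beta-\eps/2$, so Lemma~\ref{lem:cert} gives
\[
\ip{w}{\one_S-x}>\frac{\eps}{2\alpha}\ge\eps.
\]
Every $z\in K$ satisfies $\|z-\one_S\|_1\le\eps/4$ and $\|z-x\|_1\le m$. Since $\|w\|_\infty\le1$,
\[
\ip{\hat w}{z-x}\ge\ip{w}{\one_S-x}-\frac\eps4-\frac\eps4>0.
\]
This proves the claim, and also shows that $\hat w\ne0$. Each cut shrinks the volume of the ellipsoid by a factor of $e^{-\Omega(1/m)}$. The volume cannot fall below that of $K$, so Step 2 outputs a point before the iteration limit is reached.
\end{proof}

\subsubsection{Rounding}

\begin{theorem}\label{thm:alg}
For $\eps\in(0,1/10]$, with probability at least $0.9$, {\sc Sim-Submodular} outputs a set $S$ with $f_i(S)\ge1/2-3\eps$ for all $i\in[k]$. It runs in time $\eps^{-2k/\gamma}\cdot\poly(n,k,1/\eps)$.
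\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:minorant} and~\ref{lem:fractional}, each trial takes polynomial time. Condition on a trial being lucky. By Lemma~\ref{lem:random}, with probability at least $0.9$ the set $S^\star\cap U$ satisfies the hypothesis of Lemma~\ref{lem:fractional} with $\beta=1-3\eps$. In that case, with probability at least $0.9$, the point $y=\varphi_1(x)$ satisfies
\[
G_i(y)\ge\frac12-\frac{5\eps}2\ge\frac14\qquad\text{for all }i.
\]
Given such a $y$, Fact~\ref{fact:conc} shows that $g_i(X)\le(1-\eps)G_i(y)$ has probability at most $\exp(-\eps^2/(16\gamma))\le1/(10k)$ for each $i$. So with probability at least $0.7$, a lucky trial produces a candidate with
\[
f_i(A\cup X)\ge g_i(X)\ge(1-\eps)\left(\frac12-\frac{5\eps}2\right)\ge\frac12-3\eps\qquad\text{for all }i.
\]
The probability that all $T$ trials fail is at most $(1-0.7\,\eps^{2k/\gamma})^T\le e^{-2.8}<0.1$.
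\end{proof}

Since $2k/\gamma=O(k\log(2k)/\eps^2)$, Theorem~\ref{thm:main} follows by running the algorithm with $\eps/5$ in place of $\eps$.

\begin{remark}
If every $f_i$ is already $\gamma$-Lipschitz, the pre-processing can be skipped. Steps 3 and 4 then give the same factor in time $\poly(n,k,1/\eps)$, for any number of objectives.
\end{remark}

\section{Algorithm for a matroid constraint}\label{sec:matroid}

This section proves Theorem~\ref{thm:matroid}. The set $S^\star$ is now independent in a matroid $\M$.

\subsection{Algorithm}

The algorithm is shown in Figure~\ref{fig:matroid}. A random set of elements need not be independent, so we find $J^\star$ by enumeration. We use the map $\varphi_2$, since $\varphi_2(x)\le x$ keeps the point inside the matroid polytope.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Input:} Oracles for $\M$ and $f_1,\dots,f_k$, with all targets equal to $1$, and $\eps\in(0,1/20]$.\\
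{\bf Output:} An independent set of $\M$.\\
{\bf Parameter:} $\gamma=\eps^4/(21000k)$.

\medskip
For every $J\subseteq V$ with $|J|\le2k/\gamma$ and every independent $A\subseteq J$, run the following steps twice. Return the candidate $S$ that maximizes $\min_if_i(S)$.
\begin{enumerate}
\item Let $U=\{e\notin J:A+e\text{ is independent}\}$. Let $\M'$ be the restriction of $\M/A$ to $U$, and let $g_i=f_i^{A,U}$.
\item Run {\sc Fractional} on $g_1,\dots,g_k$ and $\M'$, with the map $\varphi_2$ and $\beta=1$. Let $x$ be its output.
\item Apply {\sc Round} to $\varphi_2(x)\in P(\M')$ to get $X$. The candidate is $S=A\cup X$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm {\sc Sim-Matroid}}
\label{fig:matroid}
\end{figure}

\subsection{Rounding Procedure}

The procedure {\sc Round} takes a point $y\in P(\M')$, where $\M'$ has $m$ elements and rank $r$. It is swap rounding \cite{CVZ10}, organized as a balanced tournament and followed by a small random deletion.

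\begin{enumerate}
\item Write $y$ as a convex combination of at most $m+1$ independent sets. Let $N$ be the smallest power of two with $N\ge\max(2,m(m+1)/\eps)$. Round each coefficient down to a multiple of $1/N$, and give the remaining weight to the empty set. This yields $N$ independent sets, with repetitions, whose average $y'$ satisfies $\|y-y'\|_1\le\eps$.

\item Add $r$ dummy elements, and declare a set of size $r$ to be a base if its non-dummy part is independent in $\M'$. This defines a matroid, namely the rank-$r$ truncation of the direct sum of $\M'$ and a free matroid. Extend each of the $N$ sets to a base by adding dummy elements.

\item For $\omega=1/N,2/N,4/N,\dots,1/2$, perform the following \emph{level}. There are $1/\omega$ bases, each of weight $\omega$. Group them into ordered pairs $(B,B')$ and process the pairs one at a time. While $B\ne B'$, take the lexicographically first $(e,e')$ as in Fact~\ref{fact:exchange} and toss a fair coin.
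\begin{itemize}
\item On heads, $e$ \emph{wins} and $e'$ loses: replace $B'$ by $B'-e'+e$.
\item On tails, $e'$ wins and $e$ loses: replace $B$ by $B-e+e'$.
\end{itemize}
When $B=B'$, replace the pair by one base of weight $2\omega$.

\item One base remains. Remove its dummy elements, delete each other element independently with probability $\eps$, and output the resulting set $X$.
\end{enumerate}
The output is always independent in $\M'$, and the procedure runs in polynomial time.

\subsection{Analysis of the rounding procedure}

Fix a nonnegative, submodular and $\gamma$-Lipschitz function $g$, and extend it so that it ignores the dummy elements. To account for Step 4, we track
\[
H(x)=G\big((1-\eps)x\big).
\]
This function has all the properties in Fact~\ref{fact:multi}, and $|\partial_eH|\le\gamma$. Applying Lemma~\ref{lem:basic} to $G$ shows that for all $x,z,u$ in the unit cube,
\begin{align}
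H(z)&\le H(x)/\eps\quad\text{whenever }z\le x,\label{eq:H1}\\
\sum_ez_e(\partial_eH(z))^+&\le H(z),\label{eq:H2}\\
\sum_e(\partial_eH(u))^-&\le H(u)/\eps\le2H(u/2)/\eps.\label{eq:H3}
\end{align}
The first inequality in \eqref{eq:H3} uses Lemma~\ref{lem:basic}(c) together with $1-(1-\eps)u_e\ge\eps$.

At any moment of Step 3, the \emph{current point} is the weighted sum of the indicator vectors of the bases.

\begin{lemma}\label{lem:level}
Condition on the bases at the start of the level with weight $\omega$. Let $x$ and $x'$ be the current points at the start and at the end of that level. If $H(x)>0$, then for every $\eta>0$,
\[
\Pr\big[H(x')<(1-\eta)H(x)\big]\le\frac{8\omega\gamma}{\eps^2\eta^2H(x)}.
\]
\end{lemma}

\begin{proof}
Let $(e_s,e'_s)$ be the elements used in the $s$-th swap of the level, and let $x^s$ be the current point just before it. The swap adds $\sigma_s\omega(\one_{e_s}-\one_{e'_s})$ to the current point, where $\sigma_s\in\{-1,+1\}$ is a fresh uniform sign. Convexity of $H$ in this direction gives
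\[
H(x')-H(x)\ge\sum_s\xi_s,\qquad\text{where}\quad\xi_s=\sigma_s\omega\big(\partial_{e_s}H(x^s)-\partial_{e'_s}H(x^s)\big).
\]
The $\xi_s$ are martingale differences and $|\partial_eH|\le\gamma$, so
\begin{equation}\label{eq:var}
\E\Big[\Big(\sum_s\xi_s\Big)^2\Big]=\E\sum_s\xi_s^2\le2\omega\gamma\cdot\E\Big[\omega\sum_s|\partial_{e_s}H(x^s)|+\omega\sum_s|\partial_{e'_s}H(x^s)|\Big].
\end{equation}
We bound the sum involving $e_s$. The same argument applies to $e'_s$, with the roles of $B$ and $B'$ exchanged.

For each pair $(B,B')$ at the start of the level and each $e\in B\setminus B'$, create a \emph{token} at $e$. A swap removes one element from $B\setminus B'$ and adds none. So each token takes part in exactly one swap, where it wins or loses. The order of the tokens depends on the coins, but any prescribed assignment of wins and losses to the tokens arises from exactly one sequence of coins. Hence the outcomes of the tokens are independent and uniform. Let $\mu_e$ be $\omega$ times the number of tokens at $e$. There are $1/(2\omega)$ pairs, so $\mu_e\le1/2$.

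\emph{Positive parts.} Let $z_e$ be $\omega$ times the number of winning tokens at $e$. If a token wins, its element stays in $B$ throughout the level. Therefore $z\le x^s$ for every $s$, and also $z\le x$. It follows that $\partial_eH(x^s)\le\partial_eH(z)$. The latter quantity does not depend on the coordinate $z_e$, so it is independent of $z_e$. Since $\E[z_e]=\mu_e/2$, inequalities \eqref{eq:H2} and \eqref{eq:H1} give
\[
\E\Big[\omega\sum_s(\partial_{e_s}H(x^s))^+\Big]\le\sum_e\mu_e\E\big[(\partial_eH(z))^+\big]=2\E\sum_ez_e(\partial_eH(z))^+\le2\E[H(z)]\le\frac{2H(x)}\eps.
\]

\emph{Negative parts.} Let $u_e=\min(1,2x_e)$. An element can only enter a base if it belongs to the other base of the pair. So its weight at most doubles during the level, and $x^s\le u$ for every $s$. It follows that $\partial_eH(x^s)\ge\partial_eH(u)$. Since $u/2\le x$, inequalities \eqref{eq:H3} and \eqref{eq:H1} give
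\[
\omega\sum_s(\partial_{e_s}H(x^s))^-\le\frac12\sum_e(\partial_eH(u))^-\le\frac{H(u/2)}\eps\le\frac{H(x)}{\eps^2}.
\]

As $\eps\le1/2$, these two bounds add up to at most $2H(x)/\eps^2$. So \eqref{eq:var} is at most $8\omega\gamma H(x)/\eps^2$, and Chebyshev's inequality proves the lemma.
\end{proof}

The bound is proportional to $\omega$, which lets us sum over the levels without any dependence on $N$.

\begin{lemma}\label{lem:round}
Suppose that $\eps\le1/20$ and $G(y)\ge1/3$. With probability at least $1-2049\gamma/\eps^4$, the output of {\sc Round} satisfies
\[
g(X)\ge(1-\eps)^3\big(G(y)-\eps\big).
\]
\end{lemma}

\begin{proof}
Since $\|y-y'\|_1\le\eps$ and $\gamma\le1$, we have $G(y')\ge G(y)-\eps$. By Lemma~\ref{lem:basic}(a), the value of $H$ at the start of Step 3 is at least $(1-\eps)(G(y)-\eps)$.

Put $\eta_\omega=\eps\omega^{1/3}/4$, and say that the level with weight $\omega$ \emph{fails} if it multiplies $H$ by less than $1-\eta_\omega$. We have $\sum_\omega\omega^{1/3}\le\sum_{j\ge1}2^{-j/3}<4$, so $\sum_\omega\eta_\omega\le\eps$. As long as no level has failed, the value of $H$ after each level is therefore at least
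\[
(1-\eps)^2\big(G(y)-\eps\big)\ge\frac14.
\]
By Lemma~\ref{lem:level}, the probability that some level fails is at most
\[
\sum_\omega\frac{32\,\omega\gamma}{\eps^2\eta_\omega^2}=\frac{512\gamma}{\eps^4}\sum_\omega\omega^{1/3}\le\frac{2048\gamma}{\eps^4}.
\]

Suppose that no level fails, and let $B$ be the final base. Apart from dummy elements, $X$ is distributed as $R((1-\eps)\one_B)$, so $\E[g(X)]=H(\one_B)\ge1/4$. By Fact~\ref{fact:conc}, the event $g(X)\le(1-\eps)H(\one_B)$ has probability at most $\exp(-\eps^2/(16\gamma))\le16\gamma/\eps^2\le\gamma/\eps^4$.
\end{proof}

\begin{theorem}\label{thm:algmatroid}
For $\eps\in(0,1/20]$, with probability at least $0.9$, {\sc Sim-Matroid} outputs an independent set $S$ with $f_i(S)\ge4/9-4\eps$ for all $i\in[k]$. It runs in time $n^{O(k^2/\eps^4)}$.
\end{theorem}

\begin{proof}
Every candidate is independent in $\M$, since $X$ is independent in $\M/A$. There are at most $(2n+1)^{2k/\gamma}$ pairs $(J,A)$, which gives the running time.

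Consider the pair $J=J^\star$ and $A=S^\star\cap J^\star$. The matroid $\M'$ has no loops, and $S^\star\setminus J^\star$ is a subset of $U$ that is independent in $\M'$. By Corollary~\ref{cor:anchor}, every $g_i$ is at least $1$ on this set. Lemma~\ref{lem:fractional} shows that with probability at least $0.9$, the point $y=\varphi_2(x)$ satisfies
\[
G_i(y)\ge\frac49-\eps\ge\frac13\qquad\text{for all }i.
\]
The procedure {\sc Round} does not depend on the objectives, so Lemma~\ref{lem:round} applies to each $g_i$. Except with probability $2049k\gamma/\eps^4<0.1$, we get
\[
f_i(A\cup X)\ge g_i(X)\ge(1-\eps)^3\left(\frac49-2\eps\right)\ge\frac49-4\eps\qquad\text{for all }i.
\]
Each of the two runs for this pair thus succeeds with probability at least $0.8$.
\end{proof}

Running the algorithm with $\eps/20$ in place of $\eps$ proves Theorem~\ref{thm:matroid}.

\section{Open Questions}

In the unconstrained setting, we have shown that a constant number of objectives can be approximated as well as one. Is this also true under a matroid constraint? The analogous statement fails for {\sc Max-Cut}, assuming the Unique Games Conjecture \cite{BK20}. We would also like to know whether the factor $\log k$ in the exponent of Theorem~\ref{thm:main} can be removed, and whether the exponent of $n$ in Theorem~\ref{thm:matroid} can be made independent of $k$.

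\appendix

\section{Deferred Proofs}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Each part uses only $F\ge0$ and the concavity of $F$ along nonnegative directions.

(a) Concavity on the segment from $0$ to $x$ gives $F(tx)\ge(1-t)F(0)+tF(x)\ge tF(x)$.

(b) The point $u=(x-\eps z)/(1-\eps)$ satisfies $z\le u\le\one_V$, and $x=\eps z+(1-\eps)u$. Hence $F(x)\ge\eps F(z)$.

(c) Let $d_e=x_e$ if $\partial_eF(x)>0$, and let $d_e=0$ otherwise. A concave function lies below its tangent, so
\[
0\le F(x-d)\le F(x)-\ip{\nabla F(x)}{d}=F(x)-\sum_ex_e(\partial_eF(x))^+.
\]
For the second inequality, let $d_e=1-x_e$ if $\partial_eF(x)<0$, and let $d_e=0$ otherwise. Then
\[
0\le F(x+d)\le F(x)+\ip{\nabla F(x)}{d}=F(x)-\sum_e(1-x_e)(\partial_eF(x))^-.
\]

(d) Let $z=(1-\eps)\one_S$. By part (a), $F(z)\ge(1-\eps)f(S)$. Concavity on the segment from $z$ to $z+\one_{V\setminus S}$ then gives
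\[
\E[f(S')]=F(z+\eps\one_{V\setminus S})\ge(1-\eps)F(z)\ge(1-\eps)^2f(S).\qedhere
\]
\end{proof}

\end{document}
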